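\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\tz}{\widetilde{z}}
\newcommand{\eps}{\varepsilon}

\title{Central differences of every order have summation-by-parts closures on Lipschitz domains with almost no loss of time step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how the standard central difference of order $2r$ can be closed at an embedded boundary so that it becomes a diagonal-norm summation-by-parts operator. We prove that a local closure exists for every order, on every bounded Lipschitz domain in any dimension, however the boundary cuts a sufficiently fine grid. Its operator norm exceeds that of the central difference by at most a prescribed factor $1+\eps$. For symmetric hyperbolic systems, this gives fully discrete stability under a time step restriction that depends neither on the cut cells nor on the order. The closure is $O(r^2)$ cells wide. It is exact for polynomials of degree $r$ in one dimension and of degree $r-1$ in several. We show that this width is optimal in one dimension, and that this degree is optimal in several dimensions. The construction also applies to arbitrary point clouds.
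\end{abstract}

\noindent\textbf{Key words.} summation-by-parts operators, embedded boundaries, cut cells, point clouds, semibounded operators, Runge--Kutta methods

\section{Introduction}

High-order central differences on a Cartesian grid are among the cheapest ways to propagate waves. Their weak point is the boundary, where the stencil has to be replaced by a closure. If the closed operator satisfies summation by parts (SBP) with a diagonal norm, the energy estimates of the partial differential equation carry over to the scheme \cite{KS,SN}. Such operators are usually built on an interval and reach general domains through fitted multi-block grids. Embedding the domain in a single Cartesian grid would avoid the grid generation. The closure then has to cope with an arbitrary boundary, and with cut cells that may be too small for an explicit time step.

Even on an interval, closures have been found one order at a time. Kreiss and Scherer \cite{KS} and Strand \cite{Strand} gave operators of interior order up to eight. Albin and Klarmann \cite{AK} reached order $30$ by a computer search for positive weights. The spectral radius of a closure can be far larger than that of the interior stencil. It is commonly reduced by numerical optimization \cite{DDST,AK}, and it remains an obstacle in current designs \cite{MNW}. In several dimensions, there are effective embedded boundary schemes \cite{KP,TS,SBL}, whose stability is studied for particular orders or model problems. A positive cubature rule yields a dense SBP operator on a single element \cite{HDZ}. The work closest to ours is that of Hicken, Yan and Kaur \cite{HYK}, who assemble sparse SBP operators on point clouds from local ones. They obtain a positive norm when a system of linear inequalities is feasible. Table~\ref{tab:known} gives an overview. To our knowledge, it has been open whether the standard stencils can be closed at every order on a general domain, and whether the operator norm can stay bounded as the order grows, even on an interval.

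\begin{table}[ht]
\centering\small
\caption{Constructions of diagonal-norm SBP operators.}\label{tab:known}
\begin{tabular}{lllll}
\toprule
 & geometry & order & positive weights & operator norm\\
\midrule
\cite{KS,Strand} & interval & $2r\le8$ & explicit & case by case\\
\cite{AK} & interval & $2r\le30$ & computer search & optimized numerically\\
\cite{HDZ} & one element & any & assumed & case by case\\
\cite{HYK} & point cloud & any & conditional & case by case\\
Theorem~\ref{thm:main} & any Lipschitz domain & any & proved & $\le(1+\eps)\pi/h$\\
\bottomrule
\end{tabular}
\end{table}

We answer both questions affirmatively. Our starting point is the analysis by Petri, Birke, Engwer and Ranocha \cite{PBER} of the domain-of-dependence stabilization \cite{EMNS} for discontinuous Galerkin methods in one dimension; see \cite{POBER,BEMPR} for later developments. There, a small cell acts on the fluxes only in proportion to its volume, and a polynomial extended from a large neighbor supplies the rest. The resulting operator is semibounded and has a norm independent of the small cell, which implies the stability of explicit Runge--Kutta methods. The same analysis identifies extrapolation as the source of an exponential growth in the degree.

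We transfer this mechanism to finite differences. Near the boundary, each nodal value enters through polynomial fits in which it is weighted by the volume of its cell. The patches of these fits are about $r^2$ cells wide. Polynomials are therefore extrapolated only over a fraction $O(r^{-2})$ of a patch, which removes the growth in the degree. Fits on overlapping patches are also the basis of state redistribution \cite{BG,TWC}. The main new step is an exact identity that joins the fits to the central stencil. It splits the accuracy defect into local pieces, each of which can be cancelled by a small skew-symmetric matrix.

Section~\ref{sec:prelim} fixes the setting and states the results. Section~\ref{sec:interp} constructs the fits and the weights, and Section~\ref{sec:prep} localizes the defect. The proofs are completed in Section~\ref{sec:proof}. Section~\ref{sec:limits} shows that the width and the degree cannot be improved in general.

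\section{Preliminaries}\label{sec:prelim}

\subsection{Problem setting}\label{sec:setting}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with outer normal $\nu$. We consider the system
\begin{equation}\label{eq:pde}
\partial_tu+\sum_{k=1}^dA_k\partial_ku=0\quad\text{in }\Omega,\qquad (M-A_\nu)u=0\quad\text{on }\partial\Omega .
\end{equation}
The matrices $A_k$ are constant, symmetric and not all zero, and $A_\nu=\sum_k\nu_kA_k$. The bounded measurable matrix field $M$ satisfies $M+M^T\ge0$. This covers characteristic boundary conditions ($M=|A_\nu|$) and reflecting walls in acoustics and electromagnetics.

Fix $c_0\ge1$ and let $h>0$. A \emph{grid} is a finite set $X=\{x_i\}\subset\overline\Omega$ together with a partition of $\Omega$ into measurable cells $\Omega_i$ such that
\[
\mu_i:=|\Omega_i|>0,\qquad |x-x_i|\le c_0h\quad\text{for }x\in\Omega_i .
\]
No lower bound is imposed on $\mu_i$, on the distance between nodes, or on their distance from $\partial\Omega$. A node is \emph{regular} if $x_i\in h\Z^d$ and $\Omega_i$ is the cube $x_i+[-h/2,h/2]^d$, up to a null set. Let $\Sigma\supset\partial\Omega$ be the complement in $\overline\Omega$ of the interior of the union of the regular cubes, and put
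\[
\rho(x)=\operatorname{dist}(x,\Sigma).
\]
We call a grid \emph{Cartesian} if $\Sigma$ lies within $O(h)$ of $\partial\Omega$. Examples are $h\Z^d\cap\Omega$ with its Voronoi cells, and a cut-cell mesh with one node per cell, placed at the center of each uncut cell. Any point cloud of fill distance at most $c_0h$ is also a grid, possibly with $\Sigma=\overline\Omega$.

\subsection{Background scheme}

The central difference of order $2r$ in the direction $e_k$ is
\[
D^c_ku(x)=\frac1h\sum_{m=1}^r\alpha_m\bigl(u(x+mhe_k)-u(x-mhe_k)\bigr),\qquad
\alpha_m=\frac{(-1)^{m+1}(r!)^2}{m\,(r-m)!\,(r+m)!}.
\]
We recall some classical facts \cite{Fornberg}. It is exact on $\Pol^{2r}$, the polynomials of total degree at most $2r$, and $|\alpha_m|\le1/m$. With $\eta_n=(n!)^2/(2n+1)!$,
\begin{equation}\label{eq:symbol}
\lambda(\xi):=2\sum_{m=1}^r\alpha_m\sinh m\xi=\xi+(-1)^{r+1}\eta_r\,\xi^{2r+1}+O(\xi^{2r+3}).
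\end{equation}
The modified wave number is $\sin\xi\sum_{n<r}\eta_n(2\sin\frac\xi2)^{2n}$, which lies between $\sin\xi$ and $\xi$ on $[0,\pi]$. Hence the norm of $D_k^c$ on $\ell^2(h\Z^d)$ is $\Lambda_r/h$ with $1\le\Lambda_r\le\pi$. The background operator $L^c=-\sum_kA_kD^c_k$ on the whole lattice thus satisfies
\begin{equation}\label{eq:Lc}
\max_k|A_k|\le h\|L^c\|\le\pi\sum_k|A_k| .
\end{equation}

\subsection{Summation-by-parts closures}

For a continuous function $g$, let $g_X\in\R^X$ be its vector of nodal values.

\begin{definition}\label{def:closure}
An \emph{SBP closure} consists of weights $w_i>0$, matrices $D_1,\dots,D_d$, and a linear map $I\colon\R^X\to L^2(\partial\Omega)$ such that, with $(u,v)_W=\sum_iw_iu_iv_i$,
\begin{equation}\label{eq:sbp}
(D_ku,v)_W+(u,D_kv)_W=\int_{\partial\Omega}\nu_k\,(Iu)(Iv)\qquad\text{for all }u,v\in\R^X .
\end{equation}
It has \emph{degree} $q$ if $D_kz_X=(\partial_kz)_X$ and $Iz_X=z|_{\partial\Omega}$ for all $z\in\Pol^q$. It has \emph{width} $\ell$ if $(D_ku)_i$ and $(Iu)(x)$ depend only on nodes within distance $\ell$ of $x_i$ and $x$, respectively, and if
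\[
w_i=h^d,\qquad (D_ku)_i=D^c_ku(x_i)\qquad\text{whenever }\rho(x_i)>\ell .
\]
\end{definition}

Applying a closure componentwise and imposing the boundary condition weakly turns \eqref{eq:pde} into $\partial_tu_h=Lu_h$, where
\begin{equation}\label{eq:L}
(Lu,v)_W=-\sum_k(A_kD_ku,v)_W-\frac12\int_{\partial\Omega}(M-A_\nu)Iu\cdot Iv .
\end{equation}
By \eqref{eq:sbp}, $(Lv,v)_W=-\frac12\int_{\partial\Omega}MIv\cdot Iv\le0$. So $L$ is semibounded.

\subsection{Achieving fully discrete stability}\label{sec:results}

An explicit Runge--Kutta method computes $u^{n+1}=\Psi(\Delta tL)u^n$ with a polynomial $\Psi$. We use two known results for semibounded $L$.
\begin{itemize}
\item For three-stage methods of order three, $\Delta t\|L\|_W\le1$ implies $\|u^{n+1}\|_W\le\|u^n\|_W$ \cite{Tad02}.
\item If $|\Psi|\le1$ on $\{\zeta\in\mathbb C:\operatorname{Re}\zeta\le0,\ |\zeta|\le\beta\}$, then $\Delta t\|L\|_W\le\beta$ implies $\|\Psi(\Delta tL)^n\|_W\le1+\sqrt2$ for all $n$. This holds because the numerical range is a $(1+\sqrt2)$-spectral set \cite{CP,Tad23}.
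\end{itemize}
As in \cite{PBER}, stability is thereby reduced to an operator norm estimate. Throughout,
\[
q=r\ge1\quad\text{if }d=1,\qquad\qquad q=r-1\ge1\quad\text{if }d\ge2 .
\]
We state the results now and prove them in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a constant $C_\eps$, depending only on $\Omega$, $c_0$ and $\eps$, with the following property. For every $r$ and every grid with $\ell:=C_\eps r^2h\le1$, there is an SBP closure of degree $q$ and width $\ell$ such that
\begin{equation}\label{eq:main}
|w_i-\mu_i|\le\eps\mu_i,\qquad \|D_k\|_W\le(1+\eps)\frac{\Lambda_r}{h},\qquad \|Iv\|_{L^2(\partial\Omega)}^2\le\frac\eps h\|v\|_W^2 .
\end{equation}
For $\Omega=(0,1)$ and $X=\{0,h,\dots,1\}$ with its Voronoi cells, there is also such a closure in which $Iv$ consists of the two boundary values of $v$, and the first two bounds in \eqref{eq:main} hold.
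\end{theorem}

The last statement is the classical form $WD+D^TW=\operatorname{diag}(-1,0,\dots,0,1)$, with interior order $2r$ and boundary order $r$.

\begin{theorem}\label{thm:pde}
If $C_\eps$ may also depend on the $A_k$ and on $M$, the closure with \eqref{eq:main} can be chosen such that
\[
\|L\|_W\le(1+\eps)\|L^c\| .
\]
Thus the Runge--Kutta methods above are stable for $(1+\eps)\Delta t\|L^c\|\le1$ and $(1+\eps)\Delta t\|L^c\|\le\beta$, respectively. Suppose that such a method has order $m$, that $u\in C^\infty([0,T]\times\R^d)$ solves \eqref{eq:pde}, and that $u^0=u(0)_X$. Then
\[
\max_{n\Delta t\le T}\|u^n-u(n\Delta t)_X\|_W\le C'\cdot
\begin{cases}h^{q+1/2}+\Delta t^m&\text{on Cartesian grids},\\ h^{q}+\Delta t^m&\text{on all grids}.\end{cases}
\]
The constant $C'$ may depend on $r$, but not on $h$, $\Delta t$, or the size of the small cells.
\end{theorem}

By \eqref{eq:Lc}, the admissible ratio $\Delta t/h$ is bounded below independently of $r$, of the domain and of the grid.

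\subsection{Notation, patches and norms}\label{sec:notation}

From now on, $C$ denotes constants that depend only on $\Omega$ and $c_0$, unless stated otherwise. For $v\in\R^X$, let $\bar v$ be the function equal to $v_i$ on $\Omega_i$. For continuous $g$, we write $\bar g$ for $\overline{g_X}$. The symbol $\|\cdot\|_B$ denotes the norm of $L^2(B)$, and $\|\cdot\|=\|\cdot\|_\Omega$. In particular, $\|\bar v\|^2=\sum_i\mu_iv_i^2$.

The construction has one large parameter $K\ge2(c_0+3\sqrt d)$. We set
\[
H=Kr^2h,\qquad \kappa=\frac{r^2}{H}=\frac1{Kh}.
\]
By the uniform cone property of $\Omega$, there are $H_0\in(0,1]$ and finitely many closed nondegenerate parallelepipeds, each with a vertex at $0$ and contained in the unit ball, with the following property. For $y\in\overline\Omega$ and $H\le H_0$, one of them, $\Gamma$, satisfies $(\Omega\cap B(y,3H))+H\Gamma\subset\Omega$. We assume $H\le H_0$.

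Choose a maximal $H$-separated set $\{y_a\}\subset\overline\Omega$ with corresponding parallelepipeds $\Gamma_a$, and define
\[
U_a=\Omega\cap B(y_a,3H)\ \subset\ B_a=U_a+H\Gamma_a\ \subset\ B_a^*=\Omega\cap B(y_a,9H).
\]
The sets $B_a^*$ have overlap at most $C$. Normalizing the functions $(2-|x-y_a|/H)_+$ gives a partition of unity $\{\chi_a\}$ on $\overline\Omega$. Each $\chi_a$ is nonnegative, is $C/H$-Lipschitz, and vanishes outside $B(y_a,2H)$. If $\chi_{a'}$ does not vanish on $U_a$, then $B_{a'}\subset B_a^*$.

The central stencil is switched off by the cutoff
\[
\theta=\min\{1,(\rho/H-1)_+\}\quad\text{in }\Omega,\qquad\theta=0\quad\text{outside }\Omega,\qquad\theta_i=\theta(x_i).
\]
It is $1/H$-Lipschitz, vanishes where $\rho\le H$, and equals one where $\rho\ge2H$. All lattice stencils below have radius at most $3\sqrt d\,rh<H/2$. Near the support of $\theta$, they therefore meet only regular cells.

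\section{Interpolation and quadrature properties}\label{sec:interp}

We need one estimate on the patches and one identity on the lattice. Their proofs are postponed to the appendix. The estimate says that extrapolation over one cell is harmless at every degree.

\begin{lemma}[Polynomials on a patch]\label{lem:patch}
If $K$ is large enough, depending only on $\Omega$ and $c_0$, then for $g\in\Pol^{2r}$ and $s\in\{1,2\}$,
\[
\|\partial_kg\|_{L^s(B_a)}\le C\kappa\|g\|_{L^s(B_a)},\qquad
\|\bar g-g\|_{L^s(B_a)}\le\frac CK\|g\|_{L^s(B_a)}\le\frac12\|g\|_{L^s(B_a)} .
\]
\end{lemma}

For $v\in\R^X$, let $P_av$ be the polynomial $z\in\Pol^q$ that minimizes $\|\bar v-\bar z\|_{B_a}$. Node $i$ has the weight $|\Omega_i\cap B_a|\le\mu_i$ in this fit, so a small cell has a correspondingly small influence. By Lemma~\ref{lem:patch}, the fit is unique, $P_az_X=z$ for $z\in\Pol^q$, and $\|P_av\|_{B_a}\le2\|\bar v\|_{B_a}$. We define
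\[
Iv=\sum_a\chi_aP_av .
\]
This is a Lipschitz function on $\overline\Omega$, and its trace is the map $I$ of Theorem~\ref{thm:main}. It satisfies $Iz_X=z$ for $z\in\Pol^q$. Since $1/H\le\kappa$, Lemma~\ref{lem:patch} gives
\begin{equation}\label{eq:Ilocal}
\|Iv\|_{U_a}+\kappa^{-1}\|\nabla Iv\|_{U_a}\le C\|\bar v\|_{B_a^*}.
\end{equation}
We sum the squares over $a$ and use $\kappa\ge1$ in the trace inequality $\|g\|_{\partial\Omega}^2\le C\|g\|(\|g\|+\|\nabla g\|)$ \cite[Theorem~1.5.1.10]{Grisvard}. This yields
\begin{equation}\label{eq:Itrace}
\|Iv\|_{\partial\Omega}^2\le C\kappa\|\bar v\|^2 .
\end{equation}

On the lattice, we compare two fluxes. Write $\delta_kg(x)=\bigl(g(x+\frac h2e_k)-g(x-\frac h2e_k)\bigr)/h$. At a face center $y\in h\Z^d+\frac h2e_k$, put
\[
G_k(u,v)(y)=\sum_{m=1}^r\alpha_m\sum_{x}\bigl(u(x)v(x+mhe_k)+u(x+mhe_k)v(x)\bigr).
\]
The inner sum runs over the $m$ lattice points $x$ for which $y$ lies between $x$ and $x+mhe_k$. This is the usual high-order combination of two-point fluxes \cite{LMR}, and the sum telescopes to
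\begin{equation}\label{eq:G}
\delta_kG_k(u,v)=uD^c_kv+vD^c_ku .
\end{equation}

The second flux is built from face averages. Let $\Delta$ be the stencil $(1,-2,1)$, and write $\arcsin(t)/t=\sum_n\gamma_nt^{2n}$, so that $\gamma_n>0$ and $\sum_n\gamma_n=\pi/2$. Define the stencil $b=(b_j)_{|j|\le r}$ by
\begin{equation}\label{eq:b}
b=\sum_{n=0}^r\gamma_n\Bigl(-\frac\Delta4\Bigr)^n-\eta_r\binom{2r}{r}^{-1}\Delta^r .
\end{equation}
The sum is the familiar conversion of cell averages to point values. The last term is needed only for $d=1$. For $j\in\Z^d$, put $b_j=b_{j_1}\cdots b_{j_d}$. Let $\langle g\rangle(x)$ be the mean of $g$ over the lattice cube centered at $x$, and $\langle g\rangle_k(y)$ its mean over the face centered at $y$. For Lipschitz $g$, we set
\begin{equation}\label{eq:Phi}
\mathcal Bg(x)=\sum_jb_j\langle g\rangle(x+jh),\qquad \Phi_kg(y)=\sum_jb_j\langle g\rangle_k(y+jh),
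\qquad\text{so that}\quad\delta_k\Phi_kg=\mathcal B\partial_kg .
\end{equation}

\begin{lemma}[Matching of the fluxes]\label{lem:flux}
The stencil \eqref{eq:b} satisfies $\sum_jb_j=1$ and $\sum_j|b_j|\le2$. Moreover, $\mathcal Bg=g$ for $g\in\Pol^{2r-1}$, and
\[
G_k(z,\tz)=\Phi_k(z\tz)\qquad\text{for all }z,\tz\in\Pol^q .
\]
\end{lemma}

Let $\tth$ be the function that equals $\sum_jb_j\theta(x-jh)$ on the lattice cube centered at $x$. It vanishes where $\rho\le H/2$ and equals one where $\rho\ge3H$. By its definition and Lemma~\ref{lem:flux},
\begin{equation}\label{eq:tth}
\int_\Omega\tth g=h^d\sum_i\theta_i\,\mathcal Bg(x_i),\qquad|\tth-\theta|\le\frac{Crh}{H}\le\frac CK .
\end{equation}
The lattice sum thus accounts for the part $\tth$ of the domain. The next lemma treats the rest. It uses the duality argument known from positive quadrature on scattered nodes \cite{MNW01}.

\begin{lemma}[Weights]\label{lem:weights}
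There are numbers $w_{a,i}$ with $|w_{a,i}|\le C|\Omega_i\cap B_a|$, equal to zero if $\rho(y_a)>5H$, such that
\begin{equation}\label{eq:quad}
\sum_iw_{a,i}\,g(x_i)=\int_\Omega(1-\tth)\chi_a\,g\qquad\text{for all }g\in\Pol^{2r},
\end{equation}
and such that $w_i:=\theta_i\mu_i+\sum_aw_{a,i}$ satisfies $|w_i-\mu_i|\le C\mu_i/K$.
\end{lemma}

\begin{proof}
Put $\psi_a=(1-\theta)\chi_a$, and consider the functional
\[
F_a(g)=\int_\Omega(1-\tth)\chi_ag-\int_\Omega\bar\psi_a\,\bar g\qquad\text{on }\Pol^{2r}.
\]
Both integrands vanish outside $U_a$. By \eqref{eq:tth} and the Lipschitz bounds, $|(1-\tth)\chi_a-\bar\psi_a|\le C/K$. Lemma~\ref{lem:patch} with $s=1$ therefore gives
\[
|F_a(g)|\le\frac CK\|g\|_{L^1(B_a)}\le\frac CK\sum_i|\Omega_i\cap B_a|\,|g(x_i)| .
\]
By the Hahn--Banach theorem, $F_a(g)=\sum_i\omega_{a,i}g(x_i)$ with $|\omega_{a,i}|\le C|\Omega_i\cap B_a|/K$. If $\rho(y_a)>5H$, both integrands vanish identically and we take $\omega_{a,i}=0$. Set $w_{a,i}=\mu_i\psi_a(x_i)+\omega_{a,i}$. Then \eqref{eq:quad} holds. The bound on $w_{a,i}$ follows because $\psi_a(x_i)\ne0$ implies $\Omega_i\subset B_a$. Finally, $w_i=\mu_i+\sum_a\omega_{a,i}$, and the patches have bounded overlap.
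\end{proof}

\section{Preparation of the proof}\label{sec:prep}

We fix a direction $k$ and omit it from $\partial$, $\delta$, $D^c$, $G$ and $\Phi$. As a first approximation to $(D_ku,v)_W$, we take $S(u,v)+\frac12E(u,v)$, where
\[
S(u,v)=\frac{h^d}2\sum_i\theta_i\bigl(v_iD^cu(x_i)-u_iD^cv(x_i)\bigr),\qquad
E(u,v)=\int_{\partial\Omega}\nu_k(Iu)(Iv).
\]
The form $S$ is skew-symmetric, so \eqref{eq:sbp} already holds. What fails is accuracy. For $z\in\Pol^q$ and $v\in\R^X$, the defect is
\[
R(z,v)=S(z_X,v)+\tfrac12E(z_X,v)-\sum_iw_i\,\partial z(x_i)\,v_i .
\]
We compare it with the local forms
\begin{equation}\label{eq:Ra}
\begin{aligned}
R_a(z,v)={}&\frac12\int_\Omega(1-\tth)\chi_a\Bigl(\partial(zP_av)+z\sum_{a'}(\partial\chi_{a'})P_{a'}v\Bigr)-\sum_iw_{a,i}\,\partial z(x_i)\,v_i\\
&+\frac{h^d}2\sum_y\chi_a(y)\,\delta\theta(y)\,\bigl(G(z,v)-\Phi(zIv)\bigr)(y),
\end{aligned}
\end{equation}
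where $y$ runs over the face centers with $\delta\theta(y)\ne0$. Note that $R_a=0$ if $\rho(y_a)>5H$.

\begin{lemma}[Localization of the defect]\label{lem:local}
We have $R=\sum_aR_a$. For $z,\tz\in\Pol^q$,
\begin{equation}\label{eq:skew}
R_a(z,\tz_X)=\frac12\sum_iw_{a,i}\,(z\,\partial\tz-\tz\,\partial z)(x_i)=-R_a(\tz,z_X).
\end{equation}
\end{lemma}

\begin{proof}
We have $D^cz=\partial z$, and $\mu_i=h^d$ wherever $\theta_i\neq0$. By \eqref{eq:G} and a shift of the summation index,
\[
S(z_X,v)-\sum_i\theta_i\mu_i\,\partial z(x_i)v_i=-\frac{h^d}2\sum_i\theta_i\,\delta G(z,v)(x_i)=\frac{h^d}2\sum_y\delta\theta(y)\,G(z,v)(y).
\]
The divergence theorem, \eqref{eq:tth} and \eqref{eq:Phi} give
\[
E(z_X,v)=\int_\Omega\partial(zIv)=\int_\Omega(1-\tth)\,\partial(zIv)-h^d\sum_y\delta\theta(y)\,\Phi(zIv)(y).
\]
By the product rule, $\partial(zIv)=\sum_a\chi_a\partial(zP_av)+z\sum_{a'}(\partial\chi_{a'})P_{a'}v$. We insert $1=\sum_a\chi_a$ into the last term and into the sums over $y$. With the definition of $w_i$, this gives $R=\sum_aR_a$.

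Now let $v=\tz_X$. Then $P_{a'}v=Iv=\tz$ for every $a'$. The sum over $a'$ in \eqref{eq:Ra} vanishes because $\sum_{a'}\partial\chi_{a'}=0$. The sum over $y$ vanishes by Lemma~\ref{lem:flux}. Applying \eqref{eq:quad} to $g=\partial(z\tz)$ yields \eqref{eq:skew}.
\end{proof}

\begin{lemma}[Size of the defect]\label{lem:size}
For $z,\tz\in\Pol^q$ and $v\in\R^X$,
\[
|R_a(z,v)|\le C\kappa\|z\|_{B_a}\|\bar v\|_{B_a^*},\qquad|R_a(z,\tz_X)|\le C\kappa\|z\|_{B_a}\|\tz\|_{B_a}.
\]
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:patch} and \ref{lem:weights} give
\[
\sum_i|w_{a,i}\,\partial z(x_i)v_i|\le C\|\overline{\partial z}\|_{B_a}\|\bar v\|_{B_a}\le C\kappa\|z\|_{B_a}\|\bar v\|_{B_a}.
\]
In view of \eqref{eq:skew}, this proves the second bound. It also bounds the sum over $i$ in \eqref{eq:Ra}. The integral in \eqref{eq:Ra} obeys the first bound by Lemma~\ref{lem:patch}, since $|\tth|\le C$ and $|\partial\chi_{a'}|\le C\kappa$.

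In the sum over $y$, we have $|\delta\theta|\le1/H$, and only regular cubes inside $U_a$ are involved. Since $\sum_mm|\alpha_m|\le r$, the Cauchy--Schwarz inequality bounds the terms containing $G$ by
\[
\frac{Cr}{H}\|\bar z\|_{U_a}\|\bar v\|_{U_a}\le C\kappa\|z\|_{B_a}\|\bar v\|_{B_a}.
\]
The mean of $|g|$ over a face is at most the mean of $|g|+h|\partial g|$ over an adjacent cube. With $g=zIv$ and $\sum_{j\in\Z^d}|b_j|\le2^d$, the terms containing $\Phi$ are therefore bounded by
\[
\frac CH\int_{U_a}\bigl(|g|+h|\partial g|\bigr)\le\frac CH(1+h\kappa)\|z\|_{B_a}\|\bar v\|_{B_a^*}.
\]
Here we used Lemma~\ref{lem:patch} and \eqref{eq:Ilocal}. Since $h\kappa\le1$ and $1/H\le\kappa$, the proof is complete.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

A defect that is skew-symmetric on polynomials can be cancelled by a skew-symmetric matrix. On a single block, this is the classical existence argument for SBP operators \cite{KS,HDZ}. Lemma~\ref{lem:local} allows us to apply it patch by patch.

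\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ so large that the weights of Lemma~\ref{lem:weights} are positive. Define
\[
J(u,v)=\sum_a\Bigl(R_a(P_av,u)-R_a(P_au,v)+R_a\bigl(P_au,(P_av)_X\bigr)\Bigr),
\]
and define $D_k$ by
\begin{equation}\label{eq:D}
(D_ku,v)_W=S(u,v)+\tfrac12E(u,v)+J(u,v).
\end{equation}

\emph{Summation by parts.} The form $J$ is skew-symmetric by \eqref{eq:skew}. Since $S$ is skew-symmetric and $E$ is symmetric, \eqref{eq:sbp} follows.

\emph{Degree.} Let $u=z_X$ with $z\in\Pol^q$. Then $P_au=z$, and the first and third terms of $J$ cancel by \eqref{eq:skew}. Hence $J(z_X,v)=-R(z,v)$. So $(D_kz_X,v)_W=((\partial z)_X,v)_W$ for all $v$.

\emph{Width.} Each term of $J$ involves only nodes within $9H+c_0h$ of a point $y_a$ with $\rho(y_a)\le5H$. The same holds for the nodes with $w_i\neq\mu_i$. The value of $Iv$ at a boundary point involves only nodes within $7H$ of that point. The form $S$ couples nodes at distance at most $rh$, and its row at a node with $\rho(x_i)\ge3H$ is $h^dD^c_k$. Thus the closure has width $20H$.

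\emph{Norm.} Let $u^\circ$ be the restriction of $u$ to the regular nodes, extended by zero to $h\Z^d$. In the inner product $h^d\sum_xu(x)v(x)$ of the lattice,
\begin{equation}\label{eq:S}
S(u,v)=\tfrac12(\theta D^cu^\circ,v^\circ)-\tfrac12(\theta u^\circ,D^cv^\circ).
\end{equation}
Since $0\le\theta\le1$, we get $|S(u,v)|\le\Lambda_rh^{-1}\|\bar u\|\|\bar v\|$. Lemma~\ref{lem:size}, the bound on $P_a$, the bounded overlap and \eqref{eq:Itrace} give
\begin{equation}\label{eq:small}
|J(u,v)|+|E(u,v)|\le\frac{C}{Kh}\|\bar u\|\|\bar v\| .
\end{equation}
Lemma~\ref{lem:weights} shows that $\|\bar v\|^2\le(1-C/K)^{-1}\|v\|_W^2$. Therefore
\[
\|D_k\|_W\le\frac{\Lambda_r+C/K}{(1-C/K)\,h}.
\]
As $\Lambda_r\ge1$, all of \eqref{eq:main} holds for $K=C/\eps$ with $C$ large. We take $C_\eps=K\max\{20,1/H_0\}$, so that $\ell\le1$ implies $H\le H_0$.

\emph{The classical form.} Let $\Omega=(0,1)$ and $X=\{0,h,\dots,1\}$. Replace $E$ by $E'(u,v)=u(1)v(1)-u(0)v(0)$, and add to $R_a(z,v)$ the term
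\[
\frac12\sum_{x\in\{0,1\}}\nu(x)\chi_a(x)\,z(x)\bigl(v(x)-Iv(x)\bigr).
\]
These terms sum to $\frac12(E'-E)(z_X,v)$, and each vanishes when $v$ consists of the values of a polynomial in $\Pol^q$. So Lemma~\ref{lem:local} remains true. At an endpoint $x$ with $\chi_a(x)\ne0$, the trace inequality, applied to $\chi_az$ and to $\chi_{a'}P_{a'}v$, and $\mu_i=h/2$ give
\[
|\chi_a(x)z(x)|\le C\kappa^{1/2}\|z\|_{B_a},\qquad|v(x)|+|Iv(x)|\le Ch^{-1/2}\|\bar v\|_{B_a^*}.
\]
Hence $|J(u,v)|\le CK^{-1/2}h^{-1}\|\bar u\|\|\bar v\|$. The form $\frac12E'$ has norm at most $1/h\le\Lambda_r/h$ and involves only the endpoints, which do not occur in $S$. So $S+\frac12E'$ has norm at most $\Lambda_r/h$, and we conclude with $K=C/\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
Constants may now depend on the $A_k$ and on $M$. We insert \eqref{eq:D} into \eqref{eq:L}. By \eqref{eq:S} and the symmetry of the $A_k$, the forms $S$ together contribute
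\[
\tfrac12(\theta L^cu^\circ,v^\circ)-\tfrac12(\theta u^\circ,L^cv^\circ),
\]
which is at most $\|L^c\|\|\bar u\|\|\bar v\|$ in modulus. All other terms are bounded by $C(Kh)^{-1}\|\bar u\|\|\bar v\|$, by \eqref{eq:Itrace} and \eqref{eq:small}. The lower bound in \eqref{eq:Lc} now gives $\|L\|_W\le(1+C/K)\|L^c\|$ for large $K$. Stability follows from Section~\ref{sec:results}.

For the error estimate, constants may also depend on $r$, $\eps$, $u$, $T$ and $\Psi$. Put
\[
V=|\{x\in\Omega:\rho(x)\le4\ell\}|,\qquad\tau=h^q(V+h)^{1/2}.
\]
We always have $V\le|\Omega|$, and $V\le Ch$ on Cartesian grids. We claim that
\begin{equation}\label{eq:trunc}
\|Lu_X-(\partial_tu)_X\|_W\le C\tau .
\end{equation}
At nodes with $\rho(x_i)>\ell$, the error of $D_k$ is $O(h^{2r})$, and $h^{2r}\le\tau$. Cover $\{\rho\le\ell\}$ by balls of radius $\ell$, centered in this set, whose doubles have bounded overlap. On each double ball, subtract the Taylor polynomial of degree $q$ from $u$. The remainder is $O(h^{q+1})$, and its gradient is $O(h^q)$. The closure is exact on the polynomial and has width $\ell$. We may thus apply \eqref{eq:main} to the remainder, set to zero outside the double ball. Summing over the balls gives
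\[
\|D_ku_X-(\partial_ku)_X\|_W\le C\tau,\qquad\|Iu_X-u\|_{\partial\Omega}\le Ch^{1/2}\tau .
\]
The boundary condition gives $(M-A_\nu)Iu_X=(M-A_\nu)(Iu_X-u)$. Together with the last bound in \eqref{eq:main}, this proves \eqref{eq:trunc}.

The time derivatives of $u$ also solve \eqref{eq:pde}. Since $\Delta t\|L\|_W\le C$, induction on $j$ gives
\[
\|(\Delta tL)^ju_X-\Delta t^j(\partial_t^ju)_X\|_W\le C\Delta t\,\tau\qquad\text{for }1\le j\le\deg\Psi.
\]
Hence $\|\Psi(\Delta tL)u(t)_X-u(t+\Delta t)_X\|_W\le C\Delta t(\tau+\Delta t^m)$. The powers of $\Psi(\Delta tL)$ are bounded by $1+\sqrt2$, so summing these local errors completes the proof.
\end{proof}

\begin{remark}[Locality of the construction]
No global system has to be solved. Each patch requires a least-squares fit and a linear feasibility problem for the $\omega_{a,i}$, whose solvability is proved in Lemma~\ref{lem:weights}. The matrices then follow from \eqref{eq:Ra} and \eqref{eq:D}. On a Cartesian grid, the modified rows occupy a fraction $O(r^2h)$ of the volume.
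\end{remark}

\section{Limits of improvement}\label{sec:limits}

\subsection{The width}

Positive quadrature of degree $n$ on equidistant nodes needs on the order of $n^2$ nodes \cite{Wilson}. We prove a local version of this fact for closures. It holds without any bound on the operator norm.

\begin{theorem}\label{thm:width}
Let $r\ge2$, $n\ge r+2$, $N\ge2n+r$, and $X=\{0,h,\dots,Nh\}$. Suppose that $W$ is a positive diagonal matrix, that $WD+D^TW=\operatorname{diag}(-1,0,\dots,0,1)$, and that $D$ is exact on $\Pol^r$. Suppose further that $w_i=h$ and row $i$ of $D$ is the central difference for $n\le i\le N-n$, and that $D_{ij}=0$ for $i<n$, $j>N-n$. Then
\[
n\ge\tfrac1{18}\lfloor r/2\rfloor^2-r .
\]
\end{theorem}

\begin{proof}
We may take $h=1$. Put $Q=WD$. For $i<n\le j$, the assumptions give $Q_{ij}=-Q_{ji}=\alpha_{j-i}$, with $\alpha_m=0$ for $m>r$. Hence, for $z,\tz\in\Pol^r$,
\[
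\sum_{i<n}w_i\,(z\tz)'(i)=\sum_{i<n}\sum_jQ_{ij}\bigl(\tz(i)z(j)+z(i)\tz(j)\bigr)=-z(0)\tz(0)+G(z,\tz)(n-\tfrac12).
\]
The products $z\tz$ span $\Pol^{2r}$. Lemma~\ref{lem:flux} therefore gives
\begin{equation}\label{eq:moment}
\sum_{i<n}w_if(i)=\sum_{|j|\le r}b_j\int_0^{n-1/2+j}f\qquad\text{for all }f\in\Pol^{2r-1}.
\end{equation}
Let $m=\lfloor r/2\rfloor$ and $t=(n+r)/m^2$. Define the Fej\'er polynomial $Y\in\Pol^{m-1}$ by
\[
Y\bigl((n+r)\sin^2\phi\bigr)=\frac{\sin^2m\phi}{m^2\sin^2\phi}.
\]
Then $0\le Y(x)\le t/x$ on $(0,n+r]$. On $[0,t]$ we have $0\le\phi\le\pi/(2m)$, and so $Y\ge4/\pi^2$.

The polynomial $f=x(x-1)Y^4$ has degree at most $2r-2$ and is nonnegative at the integers. All upper limits in \eqref{eq:moment} lie in $[1,n+r]$. If $t\le1/2$, then \eqref{eq:moment} and the bounds on $b$ give
\[
0\le\int_0^1f+2\int_1^{n+r}|f|\le-\Bigl(\frac4{\pi^2}\Bigr)^4\frac{t^2}4+2t^4 .
\]
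In either case $t\ge(4/\pi^2)^2/\sqrt8>1/18$.
\end{proof}

Together with Theorem~\ref{thm:main}, this shows that the smallest classical diagonal-norm closure of orders $(2r,r)$ has $\Theta(r^2)$ rows. Requiring a nearly optimal operator norm changes only the constant.

\subsection{The degree}

Degree $r$ is the classical limit for diagonal norms on an interval \cite{KS,LLN}, and tensor products attain it on boxes. At an oblique boundary, one degree is necessarily lost.

\begin{theorem}\label{thm:degree}
Let $d\ge2$ and $r\ge1$. Suppose that $\partial\Omega$ contains a relatively open piece of a hyperplane whose normal satisfies $\nu_1\nu_2(\nu_1^2-\nu_2^2)\ne0$. Fix any $C_*>0$. For all small $h$, the grid $h\Z^d\cap\Omega$ with its Voronoi cells has no SBP closure of degree $r$ and width $C_*h$ with $w_i\le C_*h^d$ and $\|D_k\|_W\le C_*/h$.
\end{theorem}

\begin{proof}
Suppose that such closures exist for a sequence $h\to0$. Constants in this proof may depend on everything except $h$. Let $s$ be the signed distance from the hyperplane, so that locally $\Omega=\{s>0\}$. Take $u=\chi s^r$, where $\chi$ is smooth, is supported in a small ball centered on the flat piece, and equals one at the center. Put
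\[
T=\nu_2D_1-\nu_1D_2,\qquad\partial_\parallel=\nu_2\partial_1-\nu_1\partial_2,\qquad\mathcal T=\nu_2\partial_1^{2r+1}-\nu_1\partial_2^{2r+1},
\]
with $\nu$ the constant normal of that piece. For small $h$, the function $Iu_X$ is supported on the flat piece. So \eqref{eq:sbp} gives $(Tu_X,u_X)_W=0$. We now evaluate this sum in a second way.

There are $O(h^{1-d})$ nodes in the support of $u$ with $s\le Ch$, and at these nodes $u$ and $\partial_\parallel u$ are $O(h^r)$. The norm bound gives $|w_i(D_k)_{ij}|\le Ch^{d-1}$. Exactness on $\Pol^r$ and Taylor's formula then show that $w_i(Tu_X)_i=O(h^{d+r})$. These nodes thus contribute $O(h^{2r+1})$. At the other nodes in the support, $w_i=h^d$, and \eqref{eq:symbol} gives
\[
Tu_X=\partial_\parallel u+(-1)^{r+1}\eta_rh^{2r}\,\mathcal Tu+O(h^{2r+2}).
\]
The function $f=\frac12\partial_\parallel(\chi^2)s_+^{2r}$ equals $u\,\partial_\parallel u$ in $\Omega$ and has integral zero. Let $\mathcal B$ be the operator \eqref{eq:Phi} built with $r+1$ in place of $r$. Then $h^d\sum_{x\in h\Z^d}\mathcal Bf(x)=\int f=0$. Within $O(h)$ of the hyperplane, $f$ and $\mathcal Bf$ are $O(h^{2r})$. Elsewhere, $\mathcal Bf-f=O(h^{2r+2})$ by Lemma~\ref{lem:flux}. So the terms $h^du\,\partial_\parallel u$ sum to $O(h^{2r+1})$.

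Dividing $(Tu_X,u_X)_W=0$ by $h^{2r}$ and letting $h\to0$, we obtain $\int_\Omega u\,\mathcal Tu=0$. On the other hand, the derivatives of $u$ of order less than $r$ vanish on $\partial\Omega$. Integration by parts gives
\[
\int_\Omega u\,\partial_k^{2r+1}u=\frac{(-1)^r}2\int_{\partial\Omega}\nu_k(\partial_k^ru)^2=\frac{(-1)^r(r!)^2}2\,\nu_k^{2r+1}\int_{\partial\Omega}\chi^2 .
\]
Hence $\nu_1\nu_2(\nu_1^{2r}-\nu_2^{2r})=0$, contrary to the assumption.
\end{proof}

\section{Summary and conclusions}

The central difference of any order can be closed to a local diagonal-norm SBP operator on any bounded Lipschitz domain, once $r^2h$ is small enough. The weights stay close to the cell volumes, and the operator norm stays close to that of the background stencil. Neither small cells nor high order therefore force a smaller time step in the norm-based Runge--Kutta criteria. The closure needs $\Theta(r^2)$ rows on an interval, and it loses exactly one degree at a generic flat boundary in several dimensions.

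These results are theoretical, and we report no computations. We have not optimized $C_\eps$, so the closures may be much wider than practical ones. The constant in the error estimate depends on $r$. We do not claim that the common kernel of the $D_k$ consists only of constants, which can matter for steady problems. The lower bound on the width is proved only in one dimension.

\appendix
\section{Postponed proofs}

\subsection{Proof of Lemma~\ref{lem:patch}}

We use the Markov inequality of Hille, Szeg\H{o} and Tamarkin \cite{HST}. For $s\in\{1,2\}$, an interval $\mathcal I$ and a univariate polynomial $g$ of degree at most $n$, it states that $\|g'\|_{L^s(\mathcal I)}\le Cn^2|\mathcal I|^{-1}\|g\|_{L^s(\mathcal I)}$ with an absolute constant.

Let $e$ be an edge vector of $\Gamma_a$. The open set $B_a$ is a union of translates of $H\Gamma_a$. Each line parallel to $e$ therefore meets it in disjoint intervals of length at least $H|e|$. We apply the Markov inequality on each interval and integrate over the lines, which gives
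\[
\|e\cdot\nabla g\|_{L^s(B_a)}\le Cr^2H^{-1}\|g\|_{L^s(B_a)} .
\]
The edge vectors form a basis of $\R^d$, and only finitely many parallelepipeds occur. This proves the first bound, with a constant $C_1$, say.

For $x\in\Omega_i$, Taylor's formula gives
\[
|g(x_i)-g(x)|\le\sum_{\iota\ne0}\frac{(c_0h)^{|\iota|}}{\iota!}|\partial^\iota g(x)|,
\]
where $\iota$ runs over multi-indices. Iterating the first bound and using $h\kappa=1/K$, we obtain
\[
\|\bar g-g\|_{L^s(B_a)}\le\bigl(e^{dc_0C_1/K}-1\bigr)\|g\|_{L^s(B_a)} .
\]
This is the second bound for large $K$. \qed

\subsection{Proof of Lemma~\ref{lem:flux}}

The entries of $\Delta^n$ sum to zero for $n\ge1$, and their moduli sum to $4^n$. Hence $\sum_jb_j=\gamma_0=1$. Since $\eta_r^{-1}=(2r+1)\binom{2r}r$ and $\binom{2r}r\ge2^r$, we also have
\[
\sum_j|b_j|\le\frac\pi2+\frac1{2r+1}<2 .
\]

For the identities, we may take $h=1$ and move the evaluation point to the origin. Write $\varphi(\sigma)=\sigma/(2\sinh\frac\sigma2)$. The symbol of $\Delta$ on $e^{\sigma x}$ is $4\sinh^2\frac\sigma2$, and $\varphi(\sigma)=\sum_n\gamma_n(-\sinh^2\frac\sigma2)^n$ near zero. Therefore
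\[
\hat b(\sigma):=\sum_jb_je^{j\sigma}=\varphi(\sigma)-\eta_r\binom{2r}r^{-1}\sigma^{2r}+O(\sigma^{2r+2}).
\]
The mean of $e^{\sigma x}$ over $[-\frac12,\frac12]$ is $1/\varphi(\sigma)$. For $\sigma\in\R^d$, the symbol of $\mathcal B$ is thus $\prod_l\hat b(\sigma_l)/\varphi(\sigma_l)=1+O(|\sigma|^{2r})$. This proves exactness on $\Pol^{2r-1}$.

Next take $u=e^{\xi\cdot x}$, $v=e^{\zeta\cdot x}$ and $\sigma=\xi+\zeta$. By \eqref{eq:G}, \eqref{eq:symbol} and \eqref{eq:Phi},
\begin{align*}
G_k(u,v)(0)&=\frac{\lambda(\xi_k)+\lambda(\zeta_k)}{2\sinh(\sigma_k/2)}
=\varphi(\sigma_k)+(-1)^{r+1}\eta_r\sum_{j=0}^{2r}(-1)^j\xi_k^{2r-j}\zeta_k^j+\dots,\\
\Phi_k(uv)(0)&=\hat b(\sigma_k)\prod_{l\ne k}\frac{\hat b(\sigma_l)}{\varphi(\sigma_l)}
=\varphi(\sigma_k)-\eta_r\binom{2r}r^{-1}\sum_{l=1}^d\sigma_l^{2r}+\dots,
\end{align*}
where the dots stand for terms of total degree at least $2r+2$. In the first line we used that $\lambda$ is odd, so that each homogeneous part of the numerator is divisible by $\sigma_k$.

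Differentiating in $\xi$ and $\zeta$ at zero produces the monomials in $x$. The claim is therefore that the two series agree in all terms of degree at most $q$ in $\xi$ and at most $q$ in $\zeta$. They agree up to total degree $2r-1$, which settles the case $q=r-1$. For $d=1$ and $q=r$, only the coefficient of $\xi^r\zeta^r$ remains. In the displayed terms of degree $2r$ that follow $\varphi$, it equals $-\eta_r$ in both lines. \qed

\end{document}
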